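\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Nb}{\operatorname{Nb}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{Determinant-Preserving Compression of Kasteleyn Matrices\\
with Applications to Counting Weighted Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that weighted domino tilings can be counted approximately with
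polynomially fewer operations than nested dissection uses. For any polynomially
bounded positive weights on the $N\times N$ square grid or on the Aztec diamond,
we compute the total weight of the perfect matchings to relative error
$\exp(-N^{4/5})$ in $O(N^{\omega-c})$ arithmetic operations. Here $\omega>2$ is
any exponent achievable for matrix multiplication, and $c=(\omega-2)^3/100$. The
previous bound, $O(N^\omega)$, was recently proved essentially optimal for exact
counting in algebraic models. Our result holds for every weighted subgraph of the
grid in which deleting two vertices increases the total weight by a factor of at
most $\exp(N^{1+c})$.

The count is the determinant of a Kasteleyn matrix, which is not positive
semidefinite and can have exponentially small singular values. We use minimum
cost flows to rescale it so that few such singular values remain. An inequality
for totally nonnegative matrices then lets us compress its Schur complements, and
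we repair the determinant along the few directions in which compression is unsafe.
\end{abstract}

\section{Introduction}

Two classical counting problems are solved by determinants. The spanning trees of
a graph are counted by a minor of its Laplacian. The perfect matchings of a planar
bipartite graph are counted by a signed adjacency matrix $K$, the Kasteleyn
matrix~\cite{Kas67,TF61}:
\[
Z(G)=\sum_{\text{perfect matchings }M}\ \prod_{e\in M}\nu_e=|\det K|.
\]
Here $\nu_e>0$ is the weight of the edge $e$. On subgraphs of the square grid the
matchings are domino tilings, and $Z(G)$ is the partition function of the dimer
model.

In both problems the determinant is a sum of positive terms. Does this make it
easier to approximate than a general determinant with the same pattern of
nonzeros? For Laplacians, Durfee, Peebles, Peng and Rao~\cite{DPPR} gave the first
algorithm that beats general elimination. It replaces Schur complements by smaller
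objects with nearly the same determinant. For weighted matchings on an $N\times N$
grid, general elimination means nested dissection, which takes $O(N^\omega)$
operations. Curticapean and Wang~\cite{CW26} showed that exact algebraic
algorithms cannot improve this exponent. To our knowledge, no faster
approximation algorithm was known either.

The obstacle is conditioning. A Laplacian defines a norm in which errors can be
measured, and a Kasteleyn matrix does not. Even with weights in $\{1/2,1,2\}$ its
inverse can be exponentially large. For example, let $x(v)$ be the horizontal
coordinate of $v$. Multiplying each $\nu_{bw}$ by $2^{x(b)-x(w)}$ multiplies the
entries of $K^{-1}$ by factors as large as $2^{N-1}$. In this example the
rescaling can be undone by inspection. For general weights a good rescaling is a
global quantity, and without it an exponentially small change to a Schur
complement can destroy the determinant.

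We show that it is enough to find a rescaling that is good in most directions.
This gives an approximation algorithm below the nested dissection bound.

\subsection{Our Results}

We color the grid black and white. For a black vertex $b$ and a white vertex $w$
of $G$, let
\[
h(b,w)=Z(G-b-w)/Z(G).
\]

\begin{definition}
A weighted subgraph $G$ of the $N\times N$ grid is \emph{$D$-tame} if $Z(G)>0$,
all its weights lie in $[e^{-D},e^D]$, and $h(b,w)\le e^D$ for all $b$ and $w$.
\end{definition}

Throughout, $\omega\in(2,3]$ is any constant such that two real $n\times n$
matrices can be multiplied in $O(n^\omega)$ operations, and
$c=(\omega-2)^3/100$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes an $N^{1+c}$-tame weighted subgraph $G$
of the $N\times N$ grid, performs $O(N^{\omega-c})$ operations, and with high
probability returns a number $\widetilde Z$ with
\[
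\widetilde Z=\left(1\pm \exp(-N^{4/5})\right)Z(G).
\]
\end{theorem}

Tameness allows $h$ to be exponential in the side length. For the standard regions
it follows from the shape alone, however the weights are arranged.

\begin{corollary}\label{cor:regions}
The conclusion of Theorem~\ref{thm:main} holds for the $N\times N$ grid and for
the Aztec diamond of order $N/2$, where $N$ is even, with arbitrary edge weights
in $[\exp(-N^{c/2}),\exp(N^{c/2})]$.
\end{corollary}

Let $\omega^*$ be the exponent of matrix multiplication. If $\omega^*>2$, then
taking $\omega$ close to $\omega^*$ gives an exponent strictly below $\omega^*$.
In contrast, an arithmetic circuit that is exact for all weights in $[1,2]$ on the
full grid computes the matching sum as a polynomial. It therefore has size at
least $N^{\omega^*-o(1)}$ for infinitely many $N$~\cite{CW26}.

The result has clear limits. The saving is very small, and we have not optimized
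it: the announced bound $\omega^*\le 9/4$~\cite{OAI26} gives $O(N^{2.2499})$. We
count operations on real numbers, not bit operations. We do not obtain nearly
linear time, a sampling algorithm, or a result for all planar bipartite graphs. We
also do not improve the bounds for spanning trees.

\subsection{Prior Work}

\subsubsection{Laplacian Determinants}

The algorithm of~\cite{DPPR} approximates the number of spanning trees within
$1\pm\varepsilon$ in time $\widetilde O(n^2\varepsilon^{-2})$. Faster algorithms
followed in~\cite{CGP18,LS22,LPY25}, and Li and Yang~\cite{LY26} recently reached
$\widetilde O(m+n^{3/2}\varepsilon^{-1})$. These methods rest on effective
resistances and random walks. From~\cite{DPPR} we take the plan of eliminating
vertices and simplifying the Schur complement while controlling the determinant.

\subsubsection{Planar Perfect Matchings}

Nested dissection~\cite{LRT79} was applied to Kasteleyn matrices by
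Wilson~\cite{Wil97} and Yuster~\cite{Yus08}. With fast matrix multiplication it
takes $\widetilde O(n^{\omega/2})$ arithmetic operations on $n$ vertices.
Generalized domino shuffling~\cite{Pro03} handles weighted Aztec diamonds in
$O(N^3)$ operations. Markov chain methods~\cite{JS89,JSV04} do not need planarity,
but have much larger exponents. The ratios $h(b,w)$ are central to those methods:
\cite{JS89} assumes that they are polynomially bounded, and~\cite{JSV04} learns
them by annealing. Bounding them by expansion, as we do for
Corollary~\ref{cor:regions}, is an idea of Jerrum and Vazirani~\cite{JV96}.

\subsubsection{Scaling and Low-Rank Approximation}

Matrix scaling approximates permanents within an exponential factor~\cite{LSW00}.
Our rescaling refines this by treating small squares exactly, in the spirit of the
variational principle for tilings~\cite{CKP01}. Compressing off-diagonal blocks of
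Schur complements is the basis of hierarchical matrix methods for elliptic
equations~\cite{BH03}. Our rank bound comes instead from total
positivity~\cite{FZ00,Pos06,Spe16} and from path switching in the style of
Lindstr\"om, Gessel and Viennot. Volume sampling, randomized range finding and
deflation are standard tools of numerical linear algebra.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and states the results that we cite.
Section~\ref{sec:sketch} proves the inequality behind the compression and outlines
the algorithm. Section~\ref{sec:gauge} finds the rescaling,
Section~\ref{sec:schur} forms the Schur complement, and Section~\ref{sec:compress}
compresses it. Section~\ref{sec:det} proves Theorem~\ref{thm:main}.
Appendix~\ref{sec:deferred} proves two switching inequalities and
Corollary~\ref{cor:regions}.

\section{Background}\label{sec:background}

We work on a real RAM. Its operations are $+,-,\times,\div$, comparisons, square
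roots, $\exp$, $\log$, and drawing a uniform or Gaussian number. We round only
numbers of size $N^{O(1)}$, which can be done by binary search. \emph{With high
probability} means with probability $1-N^{-C}$ for any desired constant $C$. Small
instances are solved exactly, so we assume that $N$ is large. By enlarging the box
around $G$, we also assume that $N$ is a power of two.

We write $\norm{X}$ for the operator norm, $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$
for the singular values, padded with zeros, and $X[I,J]$ for a submatrix.

\subsection{Matchings, Gauges, and Squares}

Let $G=(V,E)$ and $\theta_e=\log\nu_e$. We write $Z_\vartheta$ for the matching
sum under log-weights $\vartheta$. A \emph{gauge} is a vector
$\pi\in\mathbb R^V$. It changes the log-weights to
\[
\theta^\pi_{bw}=\theta_{bw}-\pi_b-\pi_w .
\]
This multiplies $Z(G)$ by $e^{-\pi(V)}$, where $\pi(V)=\sum_v\pi_v$. It multiplies
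$h(b,w)$ by $e^{\pi_b+\pi_w}$.

For a power of two $k\le N$, let $\Q_k$ be the partition of the grid into
$k\times k$ squares. We identify a square $P$ with the subgraph of $G$ that it
induces. The vertices of $P$ on the perimeter of the square form the set
$\partial P$, and the others are \emph{interior}.

For $B\subseteq\partial P$, let $\Delta_P(B)$ be the matching sum of $P$ after
deleting the black vertices of $B$ and the white vertices of
$\partial P\setminus B$. As $B$ varies, the deleted set runs over all subsets of
$\partial P$. We have $\Delta_P(B)=0$ unless
\[
|B|=p(P):=\#\{\text{black vertices of }P\}-\#\{\text{interior white vertices of }P\}.
\]
Since $G$ has a perfect matching, some $\Delta_P(B)$ is positive. Evaluating these
sums under log-weights $\vartheta$, define
\[
F_k(\vartheta)=\sum_{P\in\Q_k}\frac12\log\sum_{B\subseteq\partial P}\Delta_P(B)^2 .
\]
Each inner sum is a polynomial in the numbers $e^{\vartheta_e}$. It has
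nonnegative coefficients and degree at most two in each variable. Hence $F_k$ is
convex, and its partial derivatives lie in $[0,1]$.

\subsection{Kasteleyn Matrices and Total Positivity}

\begin{fact}[\cite{Kas67}]\label{fact:kas}
In linear time one can sign the edges of $G$ so that every cycle of length $2i$
enclosing an even number of vertices has sign $(-1)^{i+1}$. The signed weighted
adjacency matrix $K$, with black rows and white columns, then satisfies
$|\det K|=Z(G)$.
\end{fact}

A cycle inside a square $P$ encloses no vertex of $\partial P$. So for every
$S\subseteq\partial P$, the same signs make all perfect matchings of $P-S$
contribute with one sign. Also, Cramer's rule and the triangle inequality give
\begin{equation}\label{eq:inverse}
|K^{-1}_{wb}|\le h(b,w).
\end{equation}

A matrix is \emph{totally nonnegative} if all its minors are nonnegative, and
\emph{totally positive} if they are all positive.

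\begin{fact}[\cite{Spe16}, {\cite[Lemma 3.9]{Pos06}}]\label{fact:positive}
Suppose that $\Delta_P(B)>0$. Let $U\subseteq B$ and
$U'\subseteq\partial P\setminus B$ lie in two disjoint arcs of the perimeter. List
$U$ clockwise and $U'$ counterclockwise. Then there is a totally nonnegative
matrix $M$, with rows $U$ and columns $U'$, such that
\[
\det M[I,J]=\frac{\Delta_P((B\setminus I)\cup J)}{\Delta_P(B)}
\qquad\text{whenever }|I|=|J|.
\]
\end{fact}

To match the cited statements, fix the status of the vertices outside $U\cup U'$
as in $B$, and attach a pendant white vertex to each black vertex of $U\cup U'$.
By~\cite{Spe16}, the boundary matching sums of this graph are the maximal minors
of a real matrix. Postnikov's lemma converts that matrix into $M$.

\begin{fact}[see \cite{FZ00}]\label{fact:network}
Totally positive matrices are dense among totally nonnegative matrices. Every
square totally positive matrix $M$ is the path matrix of a planar acyclic network
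with positive weights, with the sources in order on the left and the sinks in
order on the right. That is, $M_{ij}$ is the total weight of the paths from source
$i$ to sink $j$. The minor $\det M[I,J]$ is the total weight of the
vertex-disjoint path families from $I$ to $J$. The network can be chosen so that
this family is unique whenever $I$ and $J$ are intervals and one of them
contains~$1$.
\end{fact}

\subsection{Algorithmic Tools}

\begin{fact}\label{fact:tools}
We use the following results.
\begin{enumerate}
\item[(a)] \cite{BH74} Determinants, inverses, and pivoted LU factorizations of
full-rank matrices with dimensions $O(n)$ take $O(n^\omega)$ operations.
\item[(b)] \cite{BS83} The gradient of a function given by a straight-line program
can be computed with a constant-factor overhead.
\item[(c)] \cite{Pou20} Given a matrix $X$ with $n$ columns and full row rank, one
can sample a column basis $B$ with probability proportional to
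$(\det X[\,\cdot\,,B])^2$ in $O(n^\omega)$ operations. (Sample the first half of
this determinantal process, condition by a Schur complement, and sample the second
half.)
\item[(d)] \cite[Theorem 10.5]{HMT11} Let $s\ge2$, let $\Omega$ be a standard
Gaussian matrix with $2s$ columns, and let $U$ be an orthonormal basis of the
range of $X\Omega$. Then
$\mathbb E\norm{X-UU^TX}_F\le(3\sum_{i>s}\sigma_i(X)^2)^{1/2}$.
\item[(e)] \cite{LT80} In a planar graph on $n$ nodes, one can find in
$O(n\log n)$ time a set of $O(n/\sqrt t)$ nodes whose removal leaves components of
at most $t$ nodes.
\item[(f)] \cite{CKL22,BNW22} In a bipartite graph with $m$ edges and polynomially
bounded integer weights, a maximum weight matching and an optimal dual solution
can be found in $m^{1+o(1)}$ time with high probability. (Use minimum cost flow,
and then shortest paths in the residual graph.)
\end{enumerate}
\end{fact}

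\section{Sketch of the Results}\label{sec:sketch}

\subsection{Crossing Inequality}

The following inequality is what makes compression possible. It says that a
totally nonnegative matrix with bounded entries cannot have large minors in both
of its off-diagonal corners.

\begin{lemma}\label{lem:crossing}
Let $M=\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$
be totally nonnegative, with $\ell\times\ell$ blocks. Then
\[
\det M_{12}\cdot\det M_{21}\le 2^{-\ell^2}\per M .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $M$ is totally positive. Take the network of
Fact~\ref{fact:network}. Then $\det M_{12}$ is the weight of a single disjoint
family $\gamma_1,\dots,\gamma_\ell$, and $\det M_{21}$ is the weight of a single
disjoint family $\gamma'_1,\dots,\gamma'_\ell$. By planarity every $\gamma_i$
meets every $\gamma'_j$. Let $x_{ij}$ be their last common vertex. The two paths
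leave $x_{ij}$ by different edges. The $\ell^2$ vertices $x_{ij}$ are distinct,
because each family is disjoint.

Fix a subset $\Sigma$ of these vertices. Start one walker at each source, and let
it follow its path. Whenever a walker reaches a vertex of $\Sigma$, it changes to
the other path through that vertex. Every step of each of the $2\ell$ paths is
then taken by exactly one walker. So the walkers end at distinct sinks, and the
product of the weights of their routes is $\det M_{12}\det M_{21}$.

Two different sets $\Sigma$ give different tuples of routes. To see this, take the
first vertex $x_{ij}$ on which they disagree, in a topological order. The same
walker arrives there along $\gamma_i$ in both cases, and it leaves by different
edges. Finally, $\per M$ is the total weight of all tuples of routes that end at
distinct sinks.
\end{proof}

\subsection{Integration Into Elimination}

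We cut the grid into $\Lambda=(N/k)^2$ squares of side $k$, where $k$ is slightly
smaller than $N$. Eliminating their interiors exactly costs
$O(\Lambda k^\omega)=O(N^2k^{\omega-2})$, which is already below $N^\omega$. What
remains is a matrix $A$ indexed by perimeter vertices. Its exact determinant is
the expensive part.

Split each perimeter into arcs. Lemma~\ref{lem:crossing} implies that two blocks
of large numerical rank cannot join pairs of arcs that cross. So the large blocks
form a planar graph. Planar separators then show that $A$ is close to a block
diagonal matrix plus a matrix of low rank. The error is $2^{-\Omega(\ell)}$, for a
parameter $\ell$ slightly smaller than $k$.

This error is still too large, since singular values of $A$ can be exponentially
small in $N$. We therefore use the compressed matrix only as a preconditioner, and
resolve the small singular directions by about $N^{1+c}/\ell$ steps of a Neumann
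series. This is affordable only if there are polynomially fewer than $N$ such
directions.

The gauge ensures this. We will have $|\det A|\ge Z(G)e^{-F_k}$ and
$\norm A\le N^{O(1)}$. So it suffices to make $F_k-\log Z(G)$ polynomially smaller
than $N^2$. This is a coarse goal, and a first-order method reaches it in few
steps.

\section{Finding a Balanced Gauge}\label{sec:gauge}

In this section we prove the following.

\begin{theorem}\label{thm:gauge}
Let $G$ be $D$-tame with $D\le N^2$, and let $j\le N$ be a power of two. In
$j^\omega N^{2+o(1)}$ operations we can find, with high probability, a gauge $\pi$
such that $\norm{\pi}_\infty=O(D+\log N)$, $\theta^\pi\le0$, and
\[
F_k(\theta^\pi)\le\log Z_{\theta^\pi}(G)+O\!\left(\frac{N^2\log N}{j}\right)
\]
for every power of two $k$ with $j\le k\le N$.
\end{theorem}

We first show that an ideal gauge exists. We cannot compute it, and use it only as
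a comparison point for a convex program.

\subsection{An Ideal Gauge}

We need two inequalities of a kind that is standard in the analysis of Markov
chains on matchings. They are proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:switch}
For every edge $b'w'$, every black $b$ and every white $w$,
\[
h(b,w')\,\nu_{b'w'}\,h(b',w)\le h(b,w).
\]
For every $S\subseteq V$ and every black $b\in S$,
\[
Z(G-S)\le\sum_{\text{white }w\in S}h(b,w)\,Z\bigl(G-(S\setminus\{b,w\})\bigr).
\]
\end{lemma}

Put $\Gamma=2D+2$.

\begin{lemma}\label{lem:ideal}
There is a gauge $\pi^*$ with $\norm{\pi^*}_\infty\le\Gamma$ such that
$\theta^*=\theta^{\pi^*}$ satisfies $\theta^*\le0$ and
\[
Z_{\theta^*}(G-S)\le N^{|S|}\,Z_{\theta^*}(G)\qquad\text{for all }S\subseteq V.
\]
\end{lemma}

\begin{proof}
Let
\[
x_b=\max_w h(b,w),\qquad y_w=1\Big/\max_{b':\,b'w\in E}\nu_{b'w}x_{b'},
\]
and set $\pi^*_b=-\log x_b$ and $\pi^*_w=-\log y_w$. The new weights are
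$\nu_{bw}x_by_w\le1$. Since $\sum_{w:\,bw\in E}\nu_{bw}h(b,w)=1$, tameness gives
$e^{-D}/4\le x_b\le e^D$. This implies the bound on $\pi^*$.

The first inequality of Lemma~\ref{lem:switch} gives
$h(b,w)\nu_{b'w}x_{b'}\le x_b$ for every edge $b'w$. Hence the new ratios
$h(b,w)/(x_by_w)$ are at most $1$. Suppose that $S$ has $s$ vertices of each
color. The second inequality and induction give
$Z_{\theta^*}(G-S)\le s!\,Z_{\theta^*}(G)$, and $s!\le N^{2s}$. For any other $S$
the left side is zero.
\end{proof}

Let $\tau=\log(4N^4)$ and $\vartheta^*_e=\max(\theta^*_e,-\tau)$. The vector
$\vartheta^*$ lies in the small box $[-\tau,0]^E$, even though $\pi^*$ may be
large.

\begin{lemma}\label{lem:comparator}
$F_j(\vartheta^*)\le\log Z_\theta(G)-\pi^*(V)+O(N^2\log N/j)$.
\end{lemma}

\begin{proof}
Let $T$ be the union of the sets $\partial P$ over $P\in\Q_j$, so that
$|T|\le4N^2/j$. Bounding each $\ell_2$ norm in $F_j$ by the $\ell_1$ norm gives
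\[
e^{F_j(\vartheta^*)}\le\sum_{S\subseteq T}Z_{\vartheta^*}(G-S).
\]
Use $e^{\vartheta^*_e}\le e^{\theta^*_e}+e^{-\tau}$ and expand each product. There
are at most $(2N^2)^i$ ways to choose $i$ edges that take the term $e^{-\tau}$.
The other edges form a perfect matching of $G$ with $|S|+2i$ vertices deleted. By
Lemma~\ref{lem:ideal},
\[
Z_{\vartheta^*}(G-S)\le N^{|S|}Z_{\theta^*}(G)\sum_{i\ge0}(2N^4e^{-\tau})^i
=2N^{|S|}Z_{\theta^*}(G).
\]
Sum over $S$ and take logarithms.
\end{proof}

\begin{lemma}\label{lem:coarsen}
If $j\le k$ are powers of two, then
$F_k(\vartheta)\le F_j(\vartheta)+O(N^2/j)$ for every $\vartheta$.
\end{lemma}

\begin{proof}
The sum $\sum_B\Delta_P(B)$ is the total weight of the matchings of $P$ that cover
all its interior vertices. For $P\in\Q_k$, such a matching consists of a matching
of the same kind in each $j\times j$ subsquare, together with a set of edges
joining different subsquares. If $\vartheta\le0$, the joining edges contribute a
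factor of at most $2$ each. There are $O(N^2/j)$ of them in the whole grid.
Passing between the $\ell_1$ and $\ell_2$ norms of $\Delta_Q$ costs a factor of at
most $2^{|\partial Q|/2}$ for each $Q\in\Q_j$. This proves the bound for
$\vartheta\le0$. We read the lemma with this restriction, and use it only there.
\end{proof}

\subsection{Optimizing Over Edge Weights}

Gradient descent on $\pi$ would be slow, because $\pi^*$ can be at distance
$\Gamma$ in each coordinate. We search for the rescaled weights $\vartheta$
instead, and let a matching algorithm supply the gauge.

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
For $\vartheta\in[-\tau,0]^E$ define
\begin{align*}
L(\vartheta)
&=\min\{\pi(V):\ \theta^\pi\le\vartheta,\ \pi\ge-\Gamma\}\\
&=\max_{\text{matchings }M}\ \sum_{e\in M}(\theta_e-\vartheta_e+2\Gamma)-\Gamma|V|.
\end{align*}
The equality is linear programming duality for bipartite matching, in the
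variables $\pi+\Gamma\ge0$. The function $\Phi=F_j+L$ is convex. Since $\pi^*$ is
feasible for $L(\vartheta^*)$, Lemma~\ref{lem:comparator} gives
\[
\Phi(\vartheta^*)\le\log Z_\theta(G)+O(N^2\log N/j).
\]

Given $\vartheta$, round the weights $\theta_e-\vartheta_e+2\Gamma$ up to
multiples of $N^{-2}$ and apply Fact~\ref{fact:tools}(f). This yields a matching
$M$ that is within $1$ of the maximum, and a feasible $\pi$ with
$\pi(V)\le L(\vartheta)+1$. An optimal dual variable is at most the largest edge
weight, so $\norm{\pi}_\infty=O(D+\log N)$.

The vector $\nabla F_j(\vartheta)-\mathbf 1_M$ is a subgradient of $\Phi$ up to
additive error $1$, and its norm is at most $\sqrt{|E|}$. The box has diameter
$\tau\sqrt{|E|}$. Run $j^2$ steps of projected subgradient descent with step size
$\tau/j$. By the standard analysis of that method, the average iterate
$\bar\vartheta$ satisfies
\[
\Phi(\bar\vartheta)\le\Phi(\vartheta^*)+\tau|E|/j+1.
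\]
Return the gauge $\pi$ found for $\bar\vartheta$. Then
$\theta^\pi\le\bar\vartheta\le0$. As $F_j$ is nondecreasing,
\[
F_j(\theta^\pi)\le\Phi(\bar\vartheta)-\pi(V)+1
\le\log Z_{\theta^\pi}(G)+O(N^2\log N/j).
\]
Lemma~\ref{lem:coarsen}, applied to $\theta^\pi\le0$, extends this to all $k\ge j$.

Each step needs one matching computation and one gradient of $F_j$. By
Lemma~\ref{lem:square} below, the gradient costs $O(j^\omega)$ per square. The
total is $j^2(N^{2+o(1)}+O(N^2j^{\omega-2}))$.
\end{proof}

\section{Schur Complement Onto the Perimeters}\label{sec:schur}

For a square $P$, let $K_P$ be the submatrix of $K$ on the black and white
vertices of $P$, together with one extra column $e_b$ for each black
$b\in\partial P$. Its columns are indexed by the interior white vertices and by
$\partial P$. If $|B|=p(P)$, the minor of $K_P$ on the interior white vertices and
$B$ is $\pm\Delta_P(B)$. This follows from the remark after Fact~\ref{fact:kas}.

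Given a vector $x$ on the white vertices, define $J_Px\in\mathbb R^{\partial P}$ by
\[
(J_Px)_w=x_w,\qquad (J_Px)_b=\sum_{w\notin P}K_{bw}x_w .
\]
Write $x^\circ_P$ for the restriction of $x$ to the interior of $P$. The entries
of $Kx$ at the black vertices of $P$ form the vector $K_P(x^\circ_P,J_Px)$. For
$P\in\Q_k$, the vector $J_Px$ depends only on the values of $x$ on the perimeters
of squares in $\Q_k$. Let $\bJ$ be the stack of the maps $J_P$, with columns
indexed by these white perimeter vertices.

\begin{theorem}\label{thm:schur}
Suppose that all weights are at most $1$. In $O(\Lambda k^\omega)$ operations we
can find, for each $P\in\Q_k$, a set $B_P\subseteq\partial P$, the number
$\Delta_P(B_P)>0$, and a matrix $V_P$ with rows $B_P$ and columns $\partial P$.
Let $\bV$ be the direct sum of the $V_P$, and let $A=\bV\bJ$. Then:
\begin{enumerate}
\item $V_P[B_P,B_P]=I$, and
$|\det V_P[B_P,B]|=\Delta_P(B)/\Delta_P(B_P)$ whenever $|B|=p(P)$.
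\item With high probability, all entries of $\bV$ have size $N^{O(1)}$.
\item $A$ is square, and $Z(G)=|\det A|\prod_P\Delta_P(B_P)$.
\item $\norm{A^{-1}}=O(\norm{K^{-1}})$.
\end{enumerate}
\end{theorem}

We start with nested dissection inside one square. It works for arbitrary
positive weights.

\begin{lemma}\label{lem:square}
Let $P$ have side $k$. Invertible row operations bring $K_P$ to the form
$\left(\begin{smallmatrix}I&*\\0&V\end{smallmatrix}\right)$, where the first block
of columns belongs to the interior white vertices. In $O(k^\omega)$ operations we
can compute such a $V$, a number $z>0$ with
$\Delta_P(B)=z\,|\det V[\,\cdot\,,B]|$ whenever $|B|=p(P)$, and the value and
gradient of $\sum_B\Delta_P(B)^2$ as a function of the weights.
\end{lemma}

\begin{proof}
Some $\Delta_P(B)$ is positive. So the interior white columns are independent,
which gives the stated form. It also shows that $V$ has full row rank
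$p(P)\le|\partial P|$. The number $z$ is the reciprocal of the absolute
determinant of the row operations.

We compute $V$ and $z$ recursively. The case $k=1$ is immediate. Otherwise split
$P$ into four quarters $P_i$. The rows of $K_P$ in $P_i$ are obtained from
$K_{P_i}$ by a substitution. The variable of a black vertex $b\in\partial P_i$ is
replaced by $\sum_{w\in P\setminus P_i}K_{bw}x_w$, plus its own variable if
$b\in\partial P$. Make this substitution in the matrices $V$ of the four quarters,
and stack the results. The stack has $O(k)$ rows and columns. Eliminate from it
the white vertices that have just become interior. Their columns are independent,
so Fact~\ref{fact:tools}(a) applies. The cost satisfies
$T(k)=4T(k/2)+O(k^\omega)$, and hence is $O(k^\omega)$.

By the Cauchy--Binet formula, $\sum_B\Delta_P(B)^2=z^2\det(VV^T)$. With the pivot
positions fixed, this computation is a straight-line program. It is correct on a
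neighborhood of the given weights, because the pivots stay nonzero there.
Fact~\ref{fact:tools}(b) gives the gradient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
For each $P$, compute $V$ by Lemma~\ref{lem:square}. Sample $B_P$ with probability
$\mu(B)$ proportional to $\Delta_P(B)^2$, using Fact~\ref{fact:tools}(c). Set
$V_P=V[\,\cdot\,,B_P]^{-1}V$. This gives Part~1.

For $u\in B_P$ and $v\notin B_P$, Part~1 says that
$V_P[u,v]^2=\mu(B_P-u+v)/\mu(B_P)$. The expected sum of these squares is at most
\[
\sum_B\ \sum_{u\in B,\,v\notin B}\mu(B-u+v)\le|\partial P|^2 .
\]
Markov's inequality and a union bound give Part~2.

Apply the row operations of all the squares to $K$. An interior white column meets
only the rows of its own square. So the result is
$\left(\begin{smallmatrix}I&*\\0&A\end{smallmatrix}\right)$. The operations for
$P$ have absolute determinant $1/\Delta_P(B_P)$. This gives Part~3.

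For Part~4, take a vector $y$ on the rows of $A$. Extend its part on $B_P$ by
zeros to $y_P\in\mathbb R^{\partial P}$. Let $x$ solve the system in which $Kx$
equals $K_P(0,y_P)$ on the rows of each $P$. Since $\norm{K_P}=O(1)$, we have
$\norm x=O(\norm{K^{-1}}\norm y)$. Moreover
$K_P(x_P^\circ,J_Px-y_P)=0$, and so $V_PJ_Px=V_Py_P$. As $V_P[B_P,B_P]=I$, the
restriction of $x$ to the perimeters is $A^{-1}y$.
\end{proof}

\section{Compression of the Schur Complement}\label{sec:compress}

Keep the notation of Theorem~\ref{thm:schur}, and condition on its Part~2. Set
\[
q=\Lambda^2,\qquad \ell=\lfloor k/\Lambda^5\rfloor,\qquad \delta=2^{-\ell/8}.
\]
We assume that $\Lambda\ge4$ and $\ell\ge N^{\Omega(1)}$. In particular, $\delta$
is smaller than every fixed power of $1/N$.

\begin{theorem}\label{thm:compress}
In $O(\Lambda k^\omega)$ operations we can compute, with high probability, a
matrix $A_0=A_1+X_1X_2^T$ with $\norm{A-A_0}\le\delta^2$. Here $X_1$ and $X_2$
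have $O(k)$ columns. After permuting rows and columns, $A_1$ is block diagonal
with $O(\Lambda)$ rectangular blocks of dimensions $O(k)$.
\end{theorem}

Split the perimeter of each square into $q$ arcs of length $O(k/q)$. For distinct
arcs $\alpha,\alpha'$ of $P$, the \emph{block from $\alpha$ to $\alpha'$} is
$V_P[\alpha\cap B_P,\ (\alpha'\cap\partial P)\setminus B_P]$. Every nonzero entry
of $V_P$ lies in one of these blocks or has both indices in one arc. Two blocks
\emph{cross} if their four arcs are distinct and the two pairs alternate around
the perimeter.

\begin{lemma}\label{lem:rank}
Of any two crossing blocks, at least one satisfies
$\sigma_\ell\le N^{O(1)}\delta^4$.
\end{lemma}

\begin{proof}
Suppose that both have $\sigma_\ell\ge\eta>0$. The squares of the
$\ell\times\ell$ minors of a block sum to the $\ell$-th elementary symmetric
function of its squared singular values. This is at least $\eta^{2\ell}$, and
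there are at most $(4k)^{2\ell}$ such minors. So the two blocks contain
$\ell\times\ell$ submatrices with
\[
|\det V_P[I_i,J_i]|\ge(\eta/4k)^\ell,\qquad i=1,2.
\]
After exchanging the two blocks if necessary, the sets occur clockwise in the
order $I_1,I_2,J_1,J_2$.

Apply Fact~\ref{fact:positive} with $B=B_P$, $U=I_1\cup I_2$ and
$U'=J_1\cup J_2$. By Part~1 of Theorem~\ref{thm:schur}, the minors of the
resulting matrix $M$ are the absolute values of the corresponding minors of $V_P$.
In particular its entries are at most some $\xi=N^{O(1)}$. Its rows are ordered as
$I_1,I_2$ and its columns as $J_2,J_1$. So the two chosen minors are $\det M_{12}$
and $\det M_{21}$. Lemma~\ref{lem:crossing} gives
\[
(\eta/4k)^{2\ell}\le2^{-\ell^2}(2\ell\xi)^{2\ell},
\]
that is, $\eta\le8k\ell\xi\,2^{-\ell/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Apply Fact~\ref{fact:tools}(d) with $s=\ell$ to every block. This produces an
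approximation of rank at most $2\ell$, in factored form. Call the block
\emph{light} if the Frobenius error is at most $\delta^3$, and \emph{heavy}
otherwise. The cost is $\Lambda q^2\cdot O((k/q)^\omega)=O(\Lambda k^\omega)$. By
Lemma~\ref{lem:rank} and Markov's inequality, with high probability no two heavy
blocks cross.

Let $\bV_h$ be $\bV$ with the light blocks set to zero. Let $\bV_l$ consist of the
approximations to the light blocks. Its factorization has inner dimension at most
$2\Lambda q^2\ell=O(k)$. Put $A_0=(\bV_h+\bV_l)\bJ$. Since $\norm{\bJ}=O(1)$,
\[
\norm{A-A_0}=O(\Lambda q^2\delta^3)\le\delta^2 .
\]

Form a graph whose nodes are the $\Lambda q$ arcs. Join two arcs if an edge of the
grid or a heavy block joins them. This graph is planar. Indeed, delete the
interiors of the squares from the grid and contract each arc. Each square leaves a
face, in which its heavy blocks can be drawn as noncrossing chords.

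By Fact~\ref{fact:tools}(e), we can remove $O(\Lambda q/\sqrt q)=O(q)$ arcs so
that every remaining component has at most $q$ arcs. The removed arcs contain
$O(k)$ vertices in total, and so does each component. Group the components into
$O(\Lambda)$ classes of $O(k)$ vertices each.

Obtain $\bV'$ and $\bJ'$ from $\bV_h$ and $\bJ$ by setting to zero all rows and
columns in the removed arcs. Both matrices are block diagonal with respect to the
classes, and hence so is $A_1=\bV'\bJ'$. Finally,
\[
A_0-A_1=\bV_l\bJ+(\bV_h-\bV')\bJ+\bV'(\bJ-\bJ').
\]
Each of the two differences is supported on $O(k)$ rows and $O(k)$ columns. So all
three terms have explicit factorizations of inner dimension $O(k)$. Forming them
and $A_1$ takes $O(\Lambda)$ products of matrices of dimensions $O(k)$, together
with multiplications by the sparse matrix $\bJ$.
\end{proof}

\section{Approximate Determinant of Kasteleyn Matrices}\label{sec:det}

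The matrix $A_0$ may be singular, and its determinant may be far from $\det A$. We
regularize it and compute the correction. Write
\[
\Sk(X)=\begin{pmatrix}0&X\\-X^T&0\end{pmatrix},\qquad
R=\delta^2I+\Sk(A_0),\qquad
Y=R^{-1}\Sk(A)-I .
\]
The singular values of $R$ are the numbers $(\delta^4+\sigma_i(A_0)^2)^{1/2}$,
each taken twice. So $R$ is invertible, and
\begin{equation}\label{eq:split}
(\det A)^2=\det R\cdot\det(I+Y).
\end{equation}

\begin{lemma}\label{lem:apply}
After $O(\Lambda k^\omega)$ operations we know $\det R$, and we can multiply $Y$
by any $s\le k$ vectors in $O(N^2s^{\omega-2})$ operations.
\end{lemma}

\begin{proof}
The matrix $R_1=\delta^2I+\Sk(A_1)$ is invertible. Up to a simultaneous
permutation of rows and columns, it is block diagonal with $O(\Lambda)$ square
blocks of order $O(k)$. We have $R=R_1+W_1W_2^T$, where $W_1$ and $W_2$ have
$O(k)$ columns. With $H=I+W_2^TR_1^{-1}W_1$,
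\[
\det R=\det R_1\det H,\qquad
R^{-1}=R_1^{-1}-R_1^{-1}W_1H^{-1}W_2^TR_1^{-1}.
\]
We compute $R_1^{-1}$, $H^{-1}$ and the determinants in $O(\Lambda k^\omega)$
operations. Every factor in $R^{-1}$, and also $\bV$, consists of $O(\Lambda)$
blocks of dimensions $O(k)$. Multiplying one such block by $s$ vectors costs
$O((k/s)^2s^\omega)$. The matrix $\bJ$ is sparse, and $\Lambda k^2=N^2$.
\end{proof}

\begin{lemma}\label{lem:deflate}
Suppose that $A$ has at most $s$ singular values below $\delta$, where
$1\le s\le k/4$, and that $\norm{A^{-1}}\le e^{D'}$. Using $O(1+D'/\ell)$
multiplications of $Y$ by at most $4s$ vectors, and additional work of the same
order, we can compute with high probability a matrix $\widetilde C$ and its
determinant such that
\[
\det\widetilde C=\bigl(1\pm O(N^2\sqrt\delta)\bigr)\det(I+Y).
\]
\end{lemma}

\begin{proof}
We have $Y=R^{-1}(\Sk(A-A_0)-\delta^2I)$, and the second factor has norm at most
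$2\delta^2$. Since $\norm{R^{-1}}\le\delta^{-2}$, we get $\norm Y\le2$. The matrix
$A_0$ has at most $s$ singular values below $\delta/2$. So $R^{-1}$ has at most
$2s$ singular values above $2/\delta$, and
\[
\sigma_{2s+1}(Y)\le4\delta .
\]
Let $\Omega$ be Gaussian with $4s$ columns, and let $U$ be an orthonormal basis of
the range of $Y\Omega$. Put $Y_0=(I-UU^T)Y$. By Fact~\ref{fact:tools}(d), with
high probability $\norm{Y_0}\le N^{O(1)}\delta\le\sqrt\delta$.

As $I+Y=(I+Y_0)+UU^TY$, we have
\[
\det(I+Y)=\det(I+Y_0)\det C,\qquad C=I+U^TY(I+Y_0)^{-1}U .
\]
All these matrices have order at most $N^2$, so
$\det(I+Y_0)=1\pm O(N^2\sqrt\delta)$. Also $UC=(I+Y)(I+Y_0)^{-1}U$. Therefore
\[
\norm{C^{-1}}\le2\norm{(I+Y)^{-1}}\le2\norm{A^{-1}}\norm R\le N^{O(1)}e^{D'}.
\]
Let
\[
\widetilde C=I+U^TY\sum_{i=0}^{t-1}(-Y_0)^iU .
\]
Then $\|C-\widetilde C\|\le4\delta^{t/2}$. For a suitable $t=O(1+D'/\ell)$ we have
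$\norm{C^{-1}}\|C-\widetilde C\|\le\sqrt\delta$. This gives
$\det\widetilde C=(1\pm O(N^2\sqrt\delta))\det C$.

Forming $\widetilde C$ takes $t$ multiplications by $Y$. Orthonormalization, each
multiplication by $U$ or $U^T$, and the final determinant cost
$O(\Lambda k\,s^{\omega-1})\le O(N^2s^{\omega-2})$ each.
\end{proof}

Algorithm~\ref{alg:count} puts the steps together. Its parameters are
\[
\beta=\omega-2,\qquad \gamma=\beta/4,\qquad a=\beta^2/100,\qquad D=N^{1+c}.
\]
Note that $c=a\beta$ and $\beta\gamma=25a$.

\begin{algorithm}[ht]
\caption{\textsc{CountTilings}$(G)$}\label{alg:count}
\KwIn{An $N^{1+c}$-tame weighted subgraph $G$ of the $N\times N$ grid}
\KwOut{An approximation to $Z(G)$}
Choose powers of two $j=\Theta(N^\gamma)$ and $k=\Theta(N^{1-a})$\;
Find $\pi$ by Theorem~\ref{thm:gauge}, and replace $\theta$ by $\theta^\pi$\;
Compute the numbers $\Delta_P(B_P)$ and the factors of $A$ by
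Theorem~\ref{thm:schur}\;
Compute $A_0$ by Theorem~\ref{thm:compress}, and $\det R$ by
Lemma~\ref{lem:apply}\;
Compute $\det\widetilde C$ by Lemma~\ref{lem:deflate}\;
\Return{$e^{\pi(V)}\,(\det R\cdot\det\widetilde C)^{1/2}\prod_{P\in\Q_k}\Delta_P(B_P)$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $j\le k$, $\Lambda=\Theta(N^{2a})$ and
$\ell=\Theta(N^{1-11a})=\Omega(N^{0.89})$.

\textbf{Correctness.}
After the change of gauge all weights are at most $1$, and all ratios $h(b,w)$ are
at most $e^{O(D)}$. By~\eqref{eq:inverse} and Theorem~\ref{thm:schur},
$\norm{A^{-1}}\le e^{D'}$ with $D'=O(D)$.

By the definition of $F_k$ we have
$\prod_P\Delta_P(B_P)\le e^{F_k(\theta^\pi)}$. Theorems~\ref{thm:gauge}
and~\ref{thm:schur} therefore give
\[
\log|\det A|\ge-O(N^2\log N/j).
\]
The matrix $A$ has order $O(N^2/k)\le O(N^2/j)$, and each of its singular values
is at most $N^{O(1)}$. Each singular value below $\delta$ contributes
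$-\Omega(\ell)$ to $\log|\det A|$. So the number of these is at most
\[
s=O\!\left(\frac{N^2\log N}{j\ell}\right)=O(N^{1-\gamma+11a}\log N).
\]
Since $\gamma>12a$, we have $s\le k/4$, and Lemma~\ref{lem:deflate} applies.
By~\eqref{eq:split} and Part~3 of Theorem~\ref{thm:schur}, the output has relative
error $O(N^2\sqrt\delta)=O(N^22^{-\ell/16})\le\exp(-N^{4/5})$.

\textbf{Running time.}
The gauge costs $N^{2+\omega\gamma+o(1)}$, and
$2+\omega\gamma\le2+3\beta/4<\omega-c$. Elimination, compression and the setup of
Lemma~\ref{lem:apply} cost
\[
O(\Lambda k^\omega)=O(N^2k^\beta)=O(N^{\omega-c}).
\]
Lemma~\ref{lem:deflate} performs $O(D/\ell)=O(N^{c+11a})$ multiplications, each of
cost $O(N^2s^\beta)$. Up to a logarithmic factor, the total has exponent
\[
2+c+11a+\beta(1-\gamma+11a)=\omega+c+11a(1+\beta)-25a\le\omega-2a<\omega-c .
\]
Here we used $\beta\le1$ and $c\le a$.
\end{proof}

\appendix

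\section{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Multiply the first inequality by $Z(G)^2$. The left side is then a sum over
perfect matchings $M_1$ of $G-b-w'$ and $M_2$ of $G-b'-w$. Group its terms by the
edge multiset $M_1+M_2+\{b'w'\}$. In this multiset $b$ and $w$ have degree one,
and all other vertices have degree two. So it consists of a path of odd length
from $b$ to $w$, some doubled edges, and some number $r$ of longer even cycles.

The multiset arises from at most $2^r$ pairs $(M_1,M_2)$. Indeed, after one copy
of $b'w'$ is removed, the split of each path is forced by its ends. On the other
hand, it splits in exactly $2^r$ ways into a perfect matching of $G$ and one of
$G-b-w$. All these terms have the same weight, which proves the inequality.

For the second inequality, superimpose a perfect matching of $G-S$ and one of $G$.
The path that starts at $b$ ends at another vertex $w\in S$. It begins and ends
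with edges of the second matching, so $w$ is white. Exchanging the two matchings
along this path gives perfect matchings of $G-(S\setminus\{b,w\})$ and of
$G-b-w$. This map is injective and preserves the product of the weights. Sum and
divide by $Z(G)$.
\end{proof}

The next lemma follows the argument of~\cite{JV96}. We write $\Nb(S)$ for the set
of neighbors of $S$.

\begin{lemma}\label{lem:expansion}
Let $G$ have $n$ vertices of each color and weights in $[1/W,W]$. Suppose that for
some $L\ge1$ and every set $S$ of black vertices,
\[
|\Nb(S)|-|S|\ge\min(|S|,n-|S|)/L .
\]
Then $h(b,w)\le(4W)^{O(L\log N)}$ for all $b$ and $w$.
\end{lemma}

\begin{proof}
Let $M$ be a perfect matching of $G-b-w$, and put $S_0=\{b\}$. As long as
$w\notin\Nb(S_i)$, let $S_{i+1}$ consist of $b$ and the partners in $M$ of the
vertices of $\Nb(S_i)$. Then
\[
|S_{i+1}|\ge|S_i|+1+\min(|S_i|,n-|S_i|)/L .
\]
This cannot continue for more than $O(L\log N)$ steps. So $M$ has an augmenting
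path from $b$ to $w$ of length at most $\lambda=O(L\log N)$. Augmenting along it
changes the weight by a factor of at most $W^\lambda$. The matching $M$ can be
recovered from the result and the path, and there are at most $4^{\lambda+1}$
possible paths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regions}]
We check the hypothesis of Lemma~\ref{lem:expansion} with $L=O(N)$. Then $G$ is
$O(N^{1+c/2}\log N)$-tame, and Theorem~\ref{thm:main} applies.

\emph{The square grid.}
Consider four perfect matchings. The first uses only horizontal edges. The second
uses vertical edges in the first and last columns, and horizontal edges elsewhere.
The other two are their transposes. Every edge lies in at least one of the four.

Let $U=S\cup\Nb(S)$. Each perfect matching has exactly $|\Nb(S)|-|S|$ edges
leaving $U$. So at most $4(|\Nb(S)|-|S|)$ edges of the grid leave $U$. Both $U$
and its complement have at least $u=\min(|S|,n-|S|)$ vertices. If some row lies
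inside $U$ and some row lies outside $U$, then every column contains an edge
leaving $U$. Otherwise one of the two sets contains no full row, and then each row
that meets this set contains such an edge. In both cases at least $u/N$ edges
leave $U$. So $L=4N$ works.

\emph{The Aztec diamond of order $r$.}
In coordinates rotated by $45^\circ$, the black vertices are the pairs $(x,y)$
with $1\le x\le r$ and $0\le y\le r$. The white vertices are the pairs $(x',y')$
with $0\le x'\le r$ and $1\le y'\le r$. They are adjacent when
$x'\in\{x-1,x\}$ and $y'\in\{y,y+1\}$. Here $n=r(r+1)$.

Let $S'=\{(x',y):(x,y)\in S,\ x'\in\{x-1,x\}\}$. If $g$ values of $y$ occur in
$S$, then $|S'|\ge|S|+g$. For a fixed $x'$, the set of $y$ with $(x',y)\in S'$
gives at least as many white neighbors $(x',y')$ as it has elements. The only
exception is when it is all of $\{0,\dots,r\}$, and then it gives one fewer. Let
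$f$ be the number of exceptional $x'$. Then
\[
d:=|\Nb(S)|-|S|\ge g-f .
\]
If $f=0$, then $d\ge g\ge|S|/r$. If $f\ge1$, then $g=r+1$, and
\[
|S|+d=|\Nb(S)|\ge fr\ge(r+1-d)r .
\]
This rearranges to $d\ge(n-|S|)/(r+1)$. So $L=r+1$ works.
\end{proof}

\end{document}
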